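\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\conj}[1]{\overline{#1}}
\numberwithin{equation}{section}

\title{\textsc{A short convergence proof for the harmonic Newton method
close to poles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of S\`ete and Zur: close to a
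non-degenerate pole of order $n$, a harmonic mapping with large constant term
has $n$ zeros, and Newton's method finds them from explicit initial points.
Linear changes of variables, which do not affect Newton's method, turn the
mapping into a small perturbation of $w^{-n}-1$ and the initial points into the
roots of unity. The contraction principle then applies. The same argument
covers logarithmic terms, poles at infinity and the companion theorem on
singular zeros, and shows that there are no further zeros close to the pole.
\end{abstract}

\paragraph*{Keywords:}
Harmonic mappings; zeros close to poles; Newton's method; affine invariance.

\paragraph*{Mathematics Subject Classification (2020):}
30C55; 31A05; 65E05; 65H10.

\section{Introduction}

We consider Newton's method for the zeros of a planar harmonic mapping, that
is, of a function which can be written locally as
\begin{equation*}
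f = h + \conj{g}
\end{equation*}
with analytic $h$ and $g$; see~\cite{Duren}. Such zeros are the subject of
Wilmshurst's problem on harmonic polynomials~\cite{Wilmshurst}, and they
describe the images produced by a gravitational lens~\cite{KN}.

S\`ete and Zur~\cite{SZ1} wrote Newton's method for $f$ in complex form. Their
main convergence theorem~\cite[Thm.~4.3]{SZ1} provides $n$ explicit initial
points from which the iteration converges to $n$ distinct zeros close to a pole
of order $n$. Its proof verifies the hypotheses of the Newton--Kantorovich
theorem on shrinking disks. This requires asymptotic estimates of $f$, of
$\abs{h'}-\abs{g'}$, of $h''$ and $g''$, and of the Kantorovich radius, with a
separate estimate for $n=1$. In~\cite[Thm.~3.2]{SZ3} the same authors admit a
logarithmic term, for which they refer to the earlier proof, and exclude
further zeros with Rouch\'e's theorem, as in~\cite[Thm.~3.6]{SZ2}. We know of
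no other proof of the convergence statement.

We prove the theorem in the stronger form of~\cite{SZ3}, without these
estimates and without the theorems of Kantorovich and Rouch\'e. The point is
that, in suitable linear coordinates, the mapping converges to the single
analytic function $w^{-n}-1$, while the initial points stay fixed at its simple
zeros. Beyond calculus, we need only Banach's fixed point theorem and the fact
that uniform limits of harmonic functions may be differentiated.

The ingredients are classical. Affine invariance as a principle in the analysis
of Newton's method is due to Deuflhard and Heindl~\cite{DH}; see
also~\cite{Deuflhard}. Viewing the Newton map as a contraction is
standard~\cite{OR}, and Lemma~\ref{lem:stable} below is an instance of the
familiar persistence of attracting fixed points. The initial points, and the
normal form in Section~\ref{sect:critical}, come from~\cite{SZ1}. Truncated
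Laurent series were used earlier in~\cite{SLL} to locate zeros close to a pole.
Small-parameter scalings at folds and cusps are common in the lensing
literature~\cite{AZ,CKN}, and~\cite[App.~B]{AZ} combines one with the
contraction principle for a different iteration. What we add is the reduction
of the theorems in~\cite{SZ1} to fixed model equations.

Section~\ref{sect:prelim} collects the facts we need. The theorem on poles is
proved in Section~\ref{sect:poles}. In Section~\ref{sect:critical}, which is
not needed for that proof, we obtain the second convergence theorem
of~\cite{SZ1} in the same way. Section~\ref{sect:summary} contains a brief
summary.

\section{Mathematical background}\label{sect:prelim}

We identify $\C$ with $\R^2$, and write $Df$ for the real derivative of $f$ and
$\norm{\cdot}$ for the operator norm.

\subsection{Harmonic mappings}

A \emph{harmonic mapping} is a complex function on an open subset of $\C$ whose
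real and imaginary parts are harmonic. A zero of $f$ is \emph{non-singular} if
$Df$ is invertible there. If harmonic mappings converge locally uniformly, then
their partial derivatives of every order converge locally uniformly to those of
the limit~\cite[Thm.~1.23]{ABR}.

For $\abs{a}\neq\abs{b}$, substitution shows that the $\R$-linear maps
\begin{equation}\label{eqn:L}
L_{a,b}(v) = av + \conj{bv}
\quad\text{and}\quad
L_{a,b}^{-1}(v) = \frac{\conj{a}v-\conj{bv}}{\abs{a}^2-\abs{b}^2}
\end{equation}
are inverse to each other.

\subsection{The harmonic Newton map}

The \emph{harmonic Newton iteration} of~\cite{SZ1} is Newton's method in
$\R^2$. It iterates the map
\begin{equation}\label{eqn:H}
H_f(z) = z - Df(z)^{-1}f(z)
= z-\frac{\conj{h'(z)}f(z)-\conj{g'(z)f(z)}}{\abs{h'(z)}^2-\abs{g'(z)}^2},
\end{equation}
which is defined and smooth wherever $Df(z)=L_{h'(z),g'(z)}$ is invertible. We
use two of its properties.

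First, the fixed points of $H_f$ are the non-singular zeros $z_*$ of $f$. Since
$f(z_*)=0$, the product rule gives
\begin{equation}\label{eqn:super}
DH_f(z_*) = I - Df(z_*)^{-1}Df(z_*) = 0;
\end{equation}
compare~\cite[Sect.~2]{Martin}. By Taylor's formula,
$H_f(z)-z_*=\cO(\abs{z-z_*}^2)$, so that convergence to $z_*$ is always
quadratic.

Second, let $s\in\C\setminus\{0\}$ and let $T:\C\to\C$ be $\R$-linear and
invertible. Then $F(w)=T(f(z_0+sw))$ is harmonic, and
$DF(w)v=T(Df(z_0+sw)(sv))$. Hence $T$ cancels in the Newton step, and
\begin{equation}\label{eqn:invariance}
H_f(z_0+sw)=z_0+sH_F(w),
\end{equation}
where one side is defined if and only if the other is. Thus $w\mapsto z_0+sw$
maps the Newton iterates for $F$ to those for $f$.

We also use Banach's fixed point theorem: a map of a closed disk into itself
with Lipschitz constant less than $1$ has exactly one fixed point, and its
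iterates converge to this point from every point of the disk.

\section{Zeros close to poles}\label{sect:poles}

The following example contains the idea of the proof.

\begin{example}
Let $f(z)=L(z^{-n})-c$ with $L=L_{a,b}$, $\abs{a}\neq\abs{b}$ and $c\neq0$. If
$s$ is a zero of $f$, then
\begin{equation*}
s^{n}L^{-1}(f(sw)) = w^{-n}-1.
\end{equation*}
By~\eqref{eqn:invariance}, the harmonic Newton iteration for $f$ is a scaled
copy of the classical Newton iteration for $w^{-n}-1$, whatever the values of
$a$, $b$ and $c$.
\end{example}

The remaining terms of a Laurent series will be a small perturbation of this
example. The next lemma shows that such a perturbation is harmless.

\begin{lemma}\label{lem:stable}
Let $F$ and $F_t$ be harmonic in a fixed neighborhood of a non-singular zero
$\omega$ of $F$, and let $F_t\to F$ uniformly there as the real or complex
parameter $t\neq0$ tends to $0$. Then every sufficiently small closed disk $B$
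with center $\omega$ has the following property. For all sufficiently small
$\abs{t}$, the mapping $F_t$ has exactly one zero in $B$, this zero is
non-singular, and the Newton iteration for $F_t$ converges to it from every
point of $B$.
\end{lemma}

\begin{proof}
By~\eqref{eqn:super}, if the radius $r$ of $B$ is small, then $DF$ is
invertible and $\norm{DH_F}\leq\frac14$ on $B$. The derivatives of $F_t$
converge to those of $F$ uniformly on $B$. Hence $DF_t$ is invertible on $B$
for small $\abs{t}$, and~\eqref{eqn:H} shows that $H_{F_t}\to H_F$ and
$DH_{F_t}\to DH_F$ uniformly on $B$. For small $\abs{t}$ we therefore have
\begin{equation*}
\norm{DH_{F_t}}\leq\tfrac12 \ \text{ on } B
\qquad\text{and}\qquad
\abs{H_{F_t}(\omega)-\omega}\leq\tfrac r2 .
\end{equation*}
So $H_{F_t}$ has Lipschitz constant $\frac12$ on $B$ and maps $B$ into itself.
Its fixed points in $B$ are the zeros of $F_t$ in $B$, and Banach's theorem
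completes the proof.
\end{proof}

We now come to the main theorem. The case $A=0$ contains
\cite[Thm.~4.3]{SZ1}, and the general case, applied to $f-\eta$, gives
\cite[Thm.~3.2]{SZ3}. As in these papers, the constant term varies while all
other coefficients are fixed. The required size of $\abs{c}$ does not depend on
the argument of $c$.

\begin{theorem}[S\`ete and Zur]\label{thm:pole}
In a punctured disk with center $z_0$, let
\begin{equation*}
f(z)=\sum_{k=-n}^\infty a_k(z-z_0)^k+\conj{\sum_{k=-n}^\infty b_k(z-z_0)^k}
+2A\log\abs{z-z_0},
\end{equation*}
where $n\geq1$, $\abs{a_{-n}}\neq\abs{b_{-n}}$ and $A\in\C$. For
$c=-(a_0+\conj{b}_0)\neq0$, denote by $z_1,\dots,z_n$ the roots of
\begin{equation}\label{eqn:init}
(z-z_0)^n=\frac{\abs{a_{-n}}^2-\abs{b_{-n}}^2}
{\conj{a}_{-n}c-\conj{b}_{-n}\conj{c}}.
\end{equation}
There is a punctured disk $U$ with center $z_0$, independent of $c$, such that
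the following holds whenever $\abs{c}$ is large enough.
\begin{enumerate}
\item The harmonic Newton iteration with initial point $z_j$ is well defined
and converges quadratically to a non-singular zero $z_j^*$ of $f$. The zeros
$z_1^*,\dots,z_n^*$ are distinct, and $z_j^*-z_j=o(\abs{z_j-z_0})$ as
$\abs{c}\to\infty$.
\item The zeros of $f$ in $U$ are exactly $z_1^*,\dots,z_n^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $z_0=0$. With $L=L_{a_{-n},b_{-n}}$ we have
\begin{equation*}
f(z)=L(z^{-n})-c+R(z),
\end{equation*}
where $R$ does not depend on $c$ and $R(z)=o(\abs{z}^{-n})$ as $z\to0$. Hence
$E(z)=z^nL^{-1}(R(z))$ tends to $0$ as $z\to0$.

Put $s=z_1$. Then $z_j=s\omega_j$, where $\omega_1,\dots,\omega_n$ are the
$n$th roots of unity. By~\eqref{eqn:L}, equation~\eqref{eqn:init} says that
$L(s^{-n})=c$. In particular, $s\to0$ as $\abs{c}\to\infty$, and
\begin{equation}\label{eqn:key}
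F_s(w) := s^nL^{-1}(f(sw)) = w^{-n}\bigl(1+E(sw)\bigr)-1 .
\end{equation}
As $s\to0$, the harmonic mappings $F_s$ therefore converge to $w^{-n}-1$,
uniformly on $\frac12<\abs{w}<2$. The limit has the simple zeros $\omega_j$. We
apply Lemma~\ref{lem:stable} to disjoint closed disks $B_j$ with centers
$\omega_j$ and a common small radius $r$. For large $\abs{c}$, the Newton
iteration for $F_s$ converges from $\omega_j$ to the only zero of $F_s$ in
$B_j$, which is non-singular. By~\eqref{eqn:invariance}, the iteration for $f$
converges from $z_j$ to the only zero $z_j^*$ of $f$ in $sB_j$, which is
non-singular as well. The disks $sB_j$ are disjoint, and
$\abs{z_j^*-z_j}\leq r\abs{z_j}$, where $r$ can be taken arbitrarily small.
This proves part~1.

For part~2, fix $r$ and choose $U$ so that $\abs{E}<r^n$ on $U$. For large
$\abs{c}$, all disks $sB_j$ lie in $U$. If $z=sw\in U$ is a zero of $f$,
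then~\eqref{eqn:key} gives
\begin{equation*}
\prod_{j=1}^n\abs{w-\omega_j}=\abs{w^n-1}=\abs{E(z)}<r^n .
\end{equation*}
Thus $w\in B_j$ for some $j$, and $z=z_j^*$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item We used only that the remainder $R$ is harmonic and
$o(\abs{z}^{-n})$. For this reason, neither the case $n=1$ nor the logarithm
needs separate treatment.
\item The error bounds which appear within the proof in~\cite{SZ1} also follow.
Since the Lipschitz constant in Lemma~\ref{lem:stable} is $\frac12$, the zero
of $F_t$ has distance at most
$2\abs{H_{F_t}(\omega)-\omega}=\cO(\abs{F_t(\omega)})$ from $\omega$. As
$F_s(\omega_j)=E(z_j)$, we get $z_j^*-z_j=\cO(\abs{sE(z_j)})$. For $A=0$ this
is $\cO(\abs{s}^2)$, and it is $\cO(\abs{s}^3)$ if in addition $n=1$.
\end{enumerate}
\end{remark}

The proof also yields the corresponding result at infinity, which contains
\cite[Cor.~4.5]{SZ1}. We argue directly, since the substitution $z\mapsto1/z$
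preserves zeros but does not preserve Newton iterates.

\begin{corollary}\label{cor:infty}
For large $\abs{z}$, let
\begin{equation*}
f(z)=\sum_{k=-\infty}^n a_kz^k+\conj{\sum_{k=-\infty}^n b_kz^k}+2A\log\abs{z},
\end{equation*}
where $n\geq1$ and $\abs{a_n}\neq\abs{b_n}$. Let $c=-(a_0+\conj{b}_0)$, and
denote by $z_1,\dots,z_n$ the roots of
\begin{equation*}
z^n=\frac{\conj{a}_nc-\conj{b}_n\conj{c}}{\abs{a_n}^2-\abs{b_n}^2}.
\end{equation*}
For large $\abs{c}$, the harmonic Newton iteration converges from
$z_1,\dots,z_n$ to $n$ distinct zeros of $f$. These are all the zeros of $f$ in
a punctured neighborhood $U$ of $\infty$ which does not depend on $c$.
\end{corollary}

\begin{proof}
Write $f(z)=L(z^n)-c+R(z)$ with $L=L_{a_n,b_n}$. Then
$E(z)=z^{-n}L^{-1}(R(z))\to0$ as $z\to\infty$. For $s=z_1$ we have $L(s^n)=c$,
so $s\to\infty$ as $\abs{c}\to\infty$, and
\begin{equation*}
s^{-n}L^{-1}(f(sw))=w^n\bigl(1+E(sw)\bigr)-1 \longrightarrow w^n-1
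\end{equation*}
uniformly on $\frac12<\abs{w}<2$. Lemma~\ref{lem:stable} with $t=1/s$
and~\eqref{eqn:invariance} give the first assertion as before. For the second,
choose $U$ so that $\abs{(1+E)^{-1}-1}<r^n$ on $U$. A zero $z=sw\in U$ then
again satisfies $\abs{w^n-1}<r^n$, and so lies in one of the disks $sB_j$.
\end{proof}

\section{Zeros close to the critical set}\label{sect:critical}

Lemma~\ref{lem:stable} also gives~\cite[Thm.~5.2]{SZ1}, which concerns small
shifts of a mapping with a singular zero. Here the real and imaginary parts of
the mapping have to be scaled differently.

\begin{theorem}[S\`ete and Zur]\label{thm:critical}
In a disk with center $z_0$, let
\begin{equation*}
f(z)=\sum_{k=1}^\infty a_k(z-z_0)^k+\conj{\sum_{k=1}^\infty b_k(z-z_0)^k},
\end{equation*}
where $\conj{b}_1=a_1e^{2i\theta}\neq0$ with $0\leq\theta<\pi$. Put
\begin{equation*}
\alpha=\frac{a_2}{a_1}e^{i\theta},\qquad
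\beta=\frac{b_2}{b_1}e^{i\theta},\qquad
\gamma=-(\alpha+\conj{\beta}),\qquad
c=\conj{b}_1e^{-i\theta}\gamma .
\end{equation*}
\begin{enumerate}
\item Let $\im\gamma\neq0$. For small $\delta>0$, the harmonic Newton iteration
for $f-\delta c$ converges from the points $z_0\pm i\sqrt{\delta}\,e^{i\theta}$
to two distinct zeros of $f-\delta c$.
\item Let $\im\gamma=0$ and $\abs{a_2}\neq\abs{b_2}$. For small real
$\delta\neq0$, the iteration converges from the point
$z_0+\gamma^{-1}\bigl(1-\sqrt{1-\delta\gamma^2}\bigr)e^{i\theta}$ to a zero of
$f-\delta c$.
\end{enumerate}
In both cases the zeros tend to $z_0$ as $\delta\to0$.
\end{theorem}

For $\delta=0$, the initial point in part~2 is the zero $z_0$ itself.

\begin{proof}
Let $\lambda=a_1e^{i\theta}=\conj{b}_1e^{-i\theta}$ and
$d=\alpha-\conj{\beta}$. With $\zeta=x+iy$ we have
\begin{align*}
\varphi(\zeta) := \frac{f(z_0+e^{i\theta}\zeta)-\delta c}{\lambda}
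&=\zeta+\conj{\zeta}+\alpha\zeta^2+\conj{\beta\zeta^2}-\delta\gamma
+\cO(\abs{\zeta}^3)\\
&=2x+\gamma(y^2-x^2-\delta)+2id\,xy+\cO(\abs{\zeta}^3),
\end{align*}
where the remainder does not depend on $\delta$. For real $t\neq0$ and
$w=u+iv$, define
\begin{equation*}
F_t(w)=t^{-1}\re\varphi(tw)+i\,t^{-2}\im\varphi(tw).
\end{equation*}
This mapping is harmonic, and by~\eqref{eqn:invariance} the substitution
$z=z_0+te^{i\theta}w$ maps its Newton iterates to those for $f-\delta c$.

In part~1, take $t=\sqrt{\delta}$. The initial points become $w=\pm i$, and, as
$\delta\to0$,
\begin{equation*}
F_t(w)\longrightarrow 2u+i\bigl((v^2-u^2-1)\im\gamma+2uv\re d\bigr)
\end{equation*}
locally uniformly. The limit vanishes at $\pm i$, where its Jacobian
determinant is $\pm4\im\gamma\neq0$. We apply Lemma~\ref{lem:stable} to two
disjoint disks with centers $\pm i$.

In part~2, we have $-\gamma\re d=\abs{\alpha}^2-\abs{\beta}^2\neq0$. Take
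$t=\gamma^{-1}\bigl(1-\sqrt{1-\delta\gamma^2}\bigr)$. For small $\delta\neq0$
this number is real and non-zero, tends to $0$ with $\delta$, and satisfies
$\delta\gamma=2t-\gamma t^2$. The initial point becomes $w=1$, and
\begin{equation*}
F_t(w)\longrightarrow 2(u-1)+2i\,uv\re d
\end{equation*}
locally uniformly. The limit vanishes at $1$, where its Jacobian determinant is
$4\re d\neq0$, and Lemma~\ref{lem:stable} applies again.

In both cases the zeros found are of the form $z_0+\cO(\abs{t})$.
\end{proof}

\section{Summary and Outlook}\label{sect:summary}

Both convergence theorems of~\cite{SZ1} hold for the same reason: after linear
changes of variables, the initial points are non-singular zeros of a limit
mapping. Close to a pole, the whole computation is the
identity~\eqref{eqn:key}.

Like the original proof, ours does not state an explicit threshold for
$\abs{c}$. A quantitative version of Lemma~\ref{lem:stable} for the one
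function $w^{-n}-1$ would give such a threshold in terms of a bound on $E$.
This could be useful in the initial phase of the continuation method
in~\cite{SZ3}.

\end{document}
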